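# Energy Propagation in Deep Convolutional Neural Networks: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiatowski, Grohs, and Bölcskei showed that scattering networks with analytic high-pass filters conserve energy, by bounding, frequency by frequency, the energy that reaches depth $N$. We give a short, self-contained proof of their theorem. Beyond basic Fourier analysis, it rests on two applications of the triangle inequality, which show that every layer widens the band of absorbed frequencies by a fixed amount. The resulting bound is stronger than the original one. In particular, the decay exponent no longer deteriorates with the dimension. The same argument recovers exponential decay for wavelets and Weyl-Heisenberg filters. A separate argument shows that the original bound survives without analyticity.

## I. Introduction

Each layer of a deep convolutional feature extractor releases part of a signal's energy as output and passes the rest on. One would like to know how quickly the remainder becomes small, and whether all of the energy is eventually released. Scattering networks [2], [3], which alternate filter banks with the modulus, are a model in which both questions have precise answers.

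Mallat [2] proved energy conservation for wavelets that satisfy an admissibility condition. Exponential decay is known for several structured filter families and suitable inputs [4]–[6]. Wiatowski, Grohs, and Bölcskei [1, Theorem 1] treated unstructured analytic high-pass filters, which may change from layer to layer and need not form tight frames. Their theorem has three parts: an explicit frequency-wise bound on the remaining energy, polynomial decay for Sobolev inputs, and energy conservation. Recently, Getter [7] obtained the last two conclusions for Parseval filter banks without analyticity. His results do not include the frequency-wise bound, which is the laborious part of [1].

*Contributions.* We prove all three parts of [1, Theorem 1] by one argument that is the same in every dimension $d$. The new step is an additive estimate: a suitable demodulation brings every frequency in the support of a filter closer to the origin by a fixed distance. This replaces the depth-dependent inequalities of [1]. It also gives energy decay of order $N^{-\min\{1,2s\}}$ for inputs in $H^s(\mathbb R^d)$, whereas the exponents in [1] and [7] tend to zero as $d\to\infty$. The complete proof consists of Appendices A and B and the paragraph following Theorem 1. Theorems 2 and 3 are complements and are not used in it.

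*Notation.* We write $D_r(x)$ for the open ball of radius $r$ about $x\in\mathbb R^d$, and $(y)_+:=\max\{0,y\}$. An orthant is the set of non-negative combinations of some orthonormal basis of $\mathbb R^d$. Integrals without limits are over $\mathbb R^d$. We set $\widehat f(\omega):=\int f(x)e^{-2\pi i\langle x,\omega\rangle}dx$, $(T_tf)(x):=f(x-t)$, and $\|f\|_{H^s}^2:=\int(1+|\omega|^2)^s|\widehat f(\omega)|^2d\omega$.

## II. Scattering-based feature extractors

The setting is that of [1]. Layer $n\ge1$ carries an output filter $\chi_n$ and countably many filters $g_{\lambda_n}$, $\lambda_n\in\Lambda_n$, all in $L^1(\mathbb R^d)\cap L^2(\mathbb R^d)$. For some $A_n,B_n>0$ and all $u\in L^2(\mathbb R^d)$,

$$A_n\|u\|_2^2\le\|u*\chi_n\|_2^2+\sum_{\lambda_n\in\Lambda_n}\|u*g_{\lambda_n}\|_2^2\le B_n\|u\|_2^2. \tag{1}$$

By Plancherel's theorem, (1) implies $\sum_{\lambda_n}|\widehat{g_{\lambda_n}}|^2\le B_n$ a.e. We denote the sequence of filter banks by $\Omega$ and put

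$$A_\Omega^N:=\prod_{n=1}^N\min\{1,A_n\},\qquad B_\Omega^N:=\prod_{n=1}^N\max\{1,B_n\}.$$

Let $\Lambda^n:=\Lambda_1\times\dots\times\Lambda_n$, with $\Lambda^0$ consisting of the empty path. The feature maps of $f\in L^2(\mathbb R^d)$ are defined by $U[\emptyset]f:=f$ and $U[(q,\lambda_n)]f:=|U[q]f*g_{\lambda_n}|$ for $q\in\Lambda^{n-1}$. The features at depth $n\geq0$ are $\Phi^n_\Omega(f):=\{U[q]f*\chi_{n+1}\}_{q\in\Lambda^n}$, and $\Phi_\Omega(f)$ collects them over all $n$. For such a family, $|||\cdot|||^2$ is the sum of the squared $L^2$-norms of its members.

## III. Energy decay and null-set

The energy that reaches depth $N$ is

$$W_N(f):=\sum_{q\in\Lambda^N}\|U[q]f\|_2^2. \tag{2}$$

Energy conservation means that, for some $A_\Omega,B_\Omega>0$ and all $f\in L^2(\mathbb R^d)$,

$$A_\Omega\|f\|_2^2\le|||\Phi_\Omega(f)|||^2\le B_\Omega\|f\|_2^2. \tag{3}$$

It implies that only $f=0$ has a vanishing feature vector.

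For filters as in Assumption 1 below, the central inequality of [1] is

$$W_N(f)\le B_\Omega^N\int|\widehat f(\omega)|^2\Big(1-\Big(1-\frac{|\omega|}{N^\alpha\delta}\Big)_+^{2l}\Big)d\omega,\qquad l>\lfloor d/2\rfloor+1, \tag{4}$$

where $\alpha:=1$ for $d=1$ and $\alpha:=\log_2\sqrt{d/(d-1/2)}$ for $d\ge2$. Our goal is to prove (4) with exactly these constants, together with its consequences.

## IV. Main results

The hypotheses are those of [1].

**Assumption 1.**

(a) Every $\widehat{g_{\lambda_n}}$ is supported in an orthant, which may depend on $n$ and $\lambda_n$.

(b) There is a $\delta>0$ such that every $\widehat{g_{\lambda_n}}$ vanishes a.e. on $D_\delta(0)$.

**Theorem 1.** *Let Assumption 1 hold, and set*

$$c:=1-\sqrt{1-1/d},\qquad R_N:=\big(1+(N-1)c\big)\delta.$$

*i) For all $f\in L^2(\mathbb R^d)$ and $N\ge1$,*

$$W_N(f)\le B_\Omega^N\int|\widehat f(\omega)|^2\Big(1-\Big(1-\frac{|\omega|}{R_N}\Big)_+^{d}\Big)d\omega. \tag{5}$$

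*Moreover, $R_N\ge N^\alpha\delta$, and (4) holds.*

*ii) For $f\in H^s(\mathbb R^d)$, $s>0$, and $\gamma:=\min\{1,2s\}$,*

$$W_N(f)\le B_\Omega^N\Big(\frac{2d^2}{\delta N}\Big)^{\gamma}\|f\|_{H^s}^2.$$

*In particular, $W_N(f)=\mathcal O(B_\Omega^NN^{-\gamma\alpha})$.*

*iii) If $A_\Omega:=\lim_NA_\Omega^N>0$ and $B_\Omega:=\lim_NB_\Omega^N<\infty$, then (3) holds.*

*Proof.* Statements i) and ii) are proved in Appendices A and B. For iii) we use the standard energy decomposition (cf. [1], [2]). Put

$$S_N:=\sum_{n<N}|||\Phi_\Omega^n(f)|||^2+W_N(f),\qquad S_0=\|f\|_2^2.$$

Passing from $S_{N-1}$ to $S_N$ replaces the term $W_{N-1}(f)$ by $|||\Phi^{N-1}_\Omega(f)|||^2+W_N(f)$. By (1), the latter lies between $A_NW_{N-1}(f)$ and $B_NW_{N-1}(f)$. Hence $\min\{1,A_N\}S_{N-1}\le S_N\le\max\{1,B_N\}S_{N-1}$, and so

$$A_\Omega^N\|f\|_2^2\le S_N\le B_\Omega^N\|f\|_2^2. \tag{6}$$

Since $R_N\to\infty$ and $B_\Omega<\infty$, dominated convergence in (5) gives $W_N(f)\to0$. Letting $N\to\infty$ in (6) yields (3). ∎

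If the filter supports have bounded relative width, the additive gain per layer becomes multiplicative.

**Theorem 2.** *Let $d=1$, $\kappa>1$, and let Assumption 1 hold. Suppose that every $\widehat{g_{\lambda_n}}$ is supported in an interval $\pm[\xi,\kappa\xi]$, where $\xi>0$ and the sign may depend on the filter. Then, with $a:=(\kappa+1)/(\kappa-1)$,*

$$W_N(f)\le B_\Omega^N\int|\widehat f(\omega)|^2\min\Big\{1,\frac{|\omega|}{a^{N-1}\delta}\Big\}d\omega \tag{7}$$

*for all $f\in L^2(\mathbb R)$ and $N\geq1$. For $f\in H^s(\mathbb R)$, $s>0$, we have $W_N(f)=\mathcal O(B_\Omega^Na^{-\gamma N})$.*

*Proof.* See Appendix C. ∎

The Parseval wavelets of [1, Theorem 2] have $\kappa=4$, so $a=5/3$. The Weyl-Heisenberg filters there have $\kappa=3$, so $a=2\geq3/2$. As $\min\{1,x\}\le1-(1-x)_+^{2l}$ for $x\geq0$ and $l>1$, that theorem follows as well. We claim no novelty for bounds of this type; see also [6].

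Analyticity is responsible for the dimension-free exponent in Theorem 1, but (4) itself does not need it.

**Theorem 3.** *Assume only (b). Let $p:=2$ for $d=1$ and $p:=(d+5)/2$ for $d\ge2$. For all $f\in L^2(\mathbb R^d)$ and $N\ge1$,*

$$W_N(f)\le B_\Omega^N\int|\widehat f(\omega)|^2\Big(1-\Big(1-\frac{|\omega|}{N^{1/d}\delta}\Big)_+^{p}\Big)d\omega. \tag{8}$$

*In particular, (4) holds.*

*Proof.* See Appendix D. ∎

We now compare these arguments with earlier ones.

*Relation to* [1], [2], [4]: The idea of carrying a positive kernel through the layers, with a modulation chosen for each filter, comes from these papers. Inequality (12) below is a variant of [2, Lemma 2.7]. What changes is the geometry. In [1], the radii $N^\alpha\delta$ are prescribed in advance, and the inductive step is an inequality in $\omega$, $N$, and $d$. Its verification involves a maximization over a spherical segment, two endpoint estimates for a quadratic, monotonicity in $N$, an algebraic lemma, and a second argument for $d=1$. All of this is replaced by (13), which does not involve $N$.

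The proof in [1] also imports the positive definiteness of $(1-|\omega|)_+^l$. We use the self-convolution of the indicator of a ball, known as Euclid's hat [9], for which positivity is immediate. Self-convolved indicators have appeared in scattering theory before [8].

*Relation to* [7]: Getter treats layer-independent Parseval banks under the sole condition $\widehat\chi(0)\ne0$, which is weaker than (b). He obtains conservation and $W_N(f)=\mathcal O(N^{-2\min\{s,1\}/d})$. His proof combines the contraction of translation differences, which we also use, with the positivity of autocorrelations. The rate then requires an optimization over spatial scales, a case distinction, and a non-linear recursion. Here, the rate and conservation are both read off from (5). Under Assumption 1, our rate is faster than his for $d\geq3$, while his is faster for $d=1$ and $s>1/2$.

Appendix D is a refinement of Getter's method. It reaches the constants of (4) by means of a linear recursion and a factor of two gained from the spectral gap. A similar factor occurs for graphs in [10].

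## V. Number of layers needed

**Corollary 1.** *Let Assumption 1 hold with $A_n=B_n=1$ for all $n$. Let $\widehat f$ be supported in $D_L(0)$, and let $\varepsilon\in(0,1)$. Then $\sum_{n=0}^N|||\Phi_\Omega^n(f)|||^2\ge(1-\varepsilon)\|f\|_2^2$ whenever $N\geq0$ satisfies*

$$N\ge\frac1c\Big(\frac{L}{\delta(1-(1-\varepsilon)^{1/d})}-1\Big).$$

*Proof.* By (6) and (5), the sum equals $\|f\|_2^2-W_{N+1}(f)\ge(1-L/R_{N+1})_+^d\|f\|_2^2$. The condition on $N$ makes the last factor in front of $\|f\|_2^2$ at least $1-\varepsilon$. ∎

For $d=2$, $L=2\delta$, and $\varepsilon=0.05$, depth $267$ suffices. The estimate in [1, Corollary 1 i)] exceeds $10^{10}$ in this case.

## Appendix A. Proof of statement i) in Theorem 1

Dividing every $g_{\lambda_n}$ by $\max\{1,B_n\}^{1/2}$ divides $W_N(f)$ by $B_\Omega^N$. It therefore suffices to prove (5) without the factor $B_\Omega^N$, under the normalization

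$$\sum_{\lambda_n\in\Lambda_n}|\widehat{g_{\lambda_n}}|^2\le1\quad\text{a.e.} \tag{9}$$

*The kernel.* Let $b$ be the indicator function of $D_{1/2}(0)$, and set $k:=(b*b)/\|b\|_2^2$ and $G:=|\widehat b|^2/\|b\|_2^2$. Then $G$ is an even probability density, and Fourier inversion gives $k(\omega)=\int G(t)\cos(2\pi\langle t,\omega\rangle)\,dt$. After rescaling and recentering, $k(\omega)$ is the volume of the lens

$$D_1(\omega)\cap D_1(-\omega)=\{x:\ |x|^2+2|\langle x,\omega\rangle|+|\omega|^2<1\}$$

divided by that of $D_1(0)$. The lens shrinks as $\omega$ moves outward along a ray. It is empty for $|\omega|\ge1$ and contains $D_{1-|\omega|}(0)$ otherwise. Thus $k$ is a non-increasing function of $|\omega|$, and

$$(1-|\omega|)_+^d\le k(\omega)\le1,\qquad k(\omega)=0\ \text{ for }|\omega|\ge1. \tag{10}$$

For $R>0$, we measure the energy of $u\in L^2(\mathbb R^d)$ at frequencies of order $R$ and above by

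$$E_R(u):=\int\big(1-k(\omega/R)\big)|\widehat u(\omega)|^2d\omega=\frac12\int G(t)\,\|u-T_{t/R}u\|_2^2\,dt. \tag{11}$$

The two expressions agree because $\|u-T_tu\|_2^2=2\int(1-\cos2\pi\langle t,\omega\rangle)|\widehat u(\omega)|^2d\omega$.

*The modulus.* Since $\big||z|-|w|\big|\le|z-w|$, the second expression in (11) shows that $E_R(|u|)\le E_R(u)$. Applying this to $e^{-2\pi i\langle\nu,x\rangle}u(x)$, which has the same modulus as $u$, gives

$$E_R(|u|)\le\int\Big(1-k\Big(\frac{\omega-\nu}{R}\Big)\Big)|\widehat u(\omega)|^2d\omega\qquad\text{for every }\nu\in\mathbb R^d. \tag{12}$$

*The orthant.* Fix a filter $g_{\lambda_n}$, let $e_1,\dots,e_d$ be the orthonormal basis generating its orthant, and take $\nu:=\frac\delta d(e_1+\dots+e_d)$. Let $\omega$ lie in this orthant with $|\omega|\ge\delta$, and put $\omega':=\delta\omega/|\omega|$. The coordinates of $\omega'$ are non-negative, so their sum is at least $|\omega'|=\delta$. Hence $\langle\omega',\nu\rangle\ge\delta^2/d=|\nu|^2$, and $|\omega'-\nu|^2\le\delta^2(1-1/d)$. By the triangle inequality,

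$$|\omega-\nu|\le|\omega-\omega'|+|\omega'-\nu|\le|\omega|-c\delta. \tag{13}$$

*One layer.* For $\omega$ as above, we claim that $k((\omega-\nu)/R)\ge k(\omega/(R+c\delta))$. If $|\omega|\ge R+c\delta$, the right-hand side is zero. Otherwise, the claim follows from the monotonicity of $k$ and

$$\frac{|\omega-\nu|}{R}\le\frac{|\omega|-c\delta}{R}\le\frac{|\omega|}{R+c\delta}.$$

Now apply (12) to $u*g_{\lambda_n}$, insert the claim, and sum over $\lambda_n$ using (9). This gives

$$\sum_{\lambda_n\in\Lambda_n}E_R(|u*g_{\lambda_n}|)\le E_{R+c\delta}(u). \tag{14}$$

By Assumption 1(b), (9), and (10), we also have

$$\sum_{\lambda_n\in\Lambda_n}\|u*g_{\lambda_n}\|_2^2\le\int_{|\omega|\ge\delta}|\widehat u(\omega)|^2d\omega\le E_\delta(u). \tag{15}$$

*All layers.* Apply (15) to layer $N$ and then (14) to layers $N-1,\dots,1$:

$$W_N(f)\le\sum_{q\in\Lambda^{N-1}}E_{R_1}(U[q]f)\le\sum_{q\in\Lambda^{N-2}}E_{R_2}(U[q]f)\le\dots\le E_{R_N}(f).$$

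With the lower bound in (10), this proves (5).

*Comparison with (4).* We have $2^\alpha\le1+c\le2$. For $d=1$, both relations are equalities. For $d\ge2$, the bound $c\ge1/(2d)$ gives

$$4^\alpha=1+\frac1{2d-1}\le1+\frac1d\le(1+c)^2.$$

So $\alpha\le1$, and by concavity each increment $(N+1)^\alpha-N^\alpha$, $N\geq1$, is at most $2^\alpha-1\le c$. Hence $N^\alpha\delta\le R_N$. Since also $2l\ge d$, (5) implies (4). ∎

## Appendix B. Proof of statement ii) in Theorem 1

For $x\ge0$, we have $1-(1-x)_+^d\le\min\{1,dx\}\le(dx)^\gamma$. Moreover, $|\omega|^\gamma\le(1+|\omega|^2)^s$ and $R_N\ge cN\delta\ge N\delta/(2d)$. Inserting these three bounds into (5) gives the stated inequality. The $\mathcal O$-statement follows from $\alpha\le1$. ∎

## Appendix C. Proof of Theorem 2

Normalize as in (9). For a filter with spectrum in $\pm[\xi,\kappa\xi]$, take $\nu:=\pm2\kappa\xi/(\kappa+1)$. On this interval, $|1-\nu/\omega|\le1/a$, as one sees at the two endpoints. Hence (12) gives (14) with $aR$ in place of $R+c\delta$. Iterating as before yields $W_N(f)\le E_{a^{N-1}\delta}(f)$. This is (7), because $k(\omega)=(1-|\omega|)_+$ for $d=1$. The Sobolev estimate follows from $\min\{1,x\}\le x^\gamma$ as in Appendix B. ∎

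## Appendix D. Proof of Theorem 3

Normalize as in (9), and dilate so that $\delta=1$. We need an even probability density $G$ whose Fourier transform $k$ vanishes for $|\omega|\ge1$ and which satisfies

$$k(\omega)\ge(1-|\omega|)_+^{p-1},\qquad G(N^{1/d}t)\le G(t)\quad\text{for all integers }N\geq1. \tag{16}$$

For $d=1$, the density $G(t)=(\sin(\pi t)/(\pi t))^2$ of Appendix A works, since $|\sin Nx|\le N|\sin x|$.

For $d\ge2$, we use a classical change of dimension (cf. [11]). Let $\widetilde G$ and $\widetilde k$ be the radial functions of Appendix A in dimension $d+2$, and set

$$G(t):=\int_{\mathbb R^2}\widetilde G(t,y)\,dy=2\pi\int_{|t|}^\infty\widetilde G(r,0,\dots,0)\,r\,dr.$$

Then $G$ is non-increasing in $|t|$, and $k(\omega)=\widetilde k(\omega,0)$. For $r=|\omega|<1$, the lens in $\mathbb R^{d+2}$ contains the centered ellipsoid with semi-axis $1-r$ along $\omega$ and $d+1$ further semi-axes $\sqrt{1-r}$. Indeed, if $y_1^2+|y'|^2<1$, convexity gives

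$$(r+(1-r)|y_1|)^2+(1-r)|y'|^2\le r+(1-r)(y_1^2+|y'|^2)<1.$$

Hence $k(\omega)\ge(1-r)^{(d+3)/2}$, and (16) holds.

Define $E_R$ with this kernel. Then (11), (12), and (15) remain valid. Fix $N\ge2$ and put $R:=N^{1/d}$. With $\rho_v(t):=\operatorname{Re}\langle v,T_tv\rangle$, identity (11) reads

$$\|v\|_2^2-E_R(v)=N\int G(Rt)\rho_v(t)\,dt.$$

Suppose that $\widehat v$ vanishes on $D_1(0)$. Then $\int G\rho_v=\int k|\widehat v|^2=0$. Since $\rho_{|v|}\ge|\rho_v|$, (16) gives

$$\|v\|_2^2-E_1(|v|)\ge\int G\,(|\rho_v|+\rho_v)\ge2\int G(Rt)\rho_v(t)\,dt=\frac2N\big(\|v\|_2^2-E_R(v)\big).$$

Sum this over $v=U[q]f*g_{\lambda_{N-1}}$, with $q\in\Lambda^{N-2}$ and $\lambda_{N-1}\in\Lambda_{N-1}$. By (9) and (12) with $\nu=0$, neither a filter bank nor the modulus increases the sum of the values $E_R$, so $\sum_vE_R(v)\le E_R(f)$. By (15), $W_N(f)\le\sum_vE_1(|v|)$. Therefore

$$W_N(f)\le\Big(1-\frac2N\Big)W_{N-1}(f)+\frac2N\,E_{N^{1/d}}(f). \tag{17}$$

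For $N=1$, (8) follows from the first inequality in (15). By (16) and (17), the inductive step reduces to

$$\Big(1-\frac2N\Big)(1-\theta x)_+^p+\frac2N(1-x)^{p-1}\ge(1-x)^p,\qquad0\le x\le1, \tag{18}$$

where $x=|\omega|/N^{1/d}$ and $\theta:=(N/(N-1))^{1/d}\le1+\frac1{d(N-1)}$. Convexity of $y\mapsto(y)_+^p$ gives

$$(1-\theta x)_+^p\ge(1-x)^p-p(\theta-1)\,x(1-x)^{p-1}.$$

As $p\le2d$, we have $(1-2/N)\,p(\theta-1)\le2/N$. The left-hand side of (18) is thus at least

$$\Big(1-\frac2N\Big)(1-x)^p-\frac2N\,x(1-x)^{p-1}+\frac2N(1-x)^{p-1}=(1-x)^p.$$

This proves (8). Finally, $p\le2\lfloor d/2\rfloor+2<2l$. We also have $\alpha\le1/d$, with equality for $d=1$, since $4^\alpha\le1+1/d\le4^{1/d}$ for $d\geq2$. Hence (8) implies (4). ∎
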